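\documentclass[12pt]{amsart}
\usepackage{amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{rk}[subsection]{Remark}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{conj}[subsection]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\pp}{{\mathfrak p}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\oM}{\overline{M}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\md}{mid}

\begin{document}

\title[On Terao's conjecture for torsion-free gain graphs]
{On Terao's conjecture for the arrangements of torsion-free gain graphs}
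\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 32S22; Secondary: 52C35, 05C22, 13D02, 11B13}
\keywords{free arrangements; Terao's conjecture; gain graphs; deformations of the braid arrangement}

\begin{abstract}
We prove Terao's conjecture, in every rank, for the arrangements formed by the coordinate hyperplanes and by any finite set of hyperplanes $x_j=\alpha x_i$ whose coefficients $\alpha$ generate a torsion-free group. For these intersection lattices, freeness does not even depend on the ground field. Moreover, such an arrangement is free if and only if the cone over the corresponding deformation of the braid arrangement is free. In rank three, this equivalence is due to Suyama, Torielli and Tsujie.
\end{abstract}

\maketitle

\section{Introduction}

Let $\A$ be a central hyperplane arrangement in $\K^n$, where $\K$ is a field, and let $S=\K[x_1,\ldots,x_n]$. The derivations of $S$ which are tangent to all the hyperplanes in $\A$ form a graded $S$-module $D(\A)$. The arrangement is {\it free} if this module is free, and the degrees of a homogeneous basis are then the {\it exponents} of $\A$. By Terao's Factorization Theorem, these degrees can be read off from the intersection lattice $L(\A)$. The main open problem in the subject is the following, see \cite[Conjecture 4.138]{OT}.

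\begin{conj}[Terao]
\label{conj1}
If two arrangements over the same field have isomorphic intersection lattices and one of them is free, then so is the other.
\end{conj}

Ziegler \cite{Zi} showed that the field cannot be allowed to vary, and Tsujie \cite{Ts} has recently found a counterexample over the field with $121$ elements. Over $\C$ the problem is open. It is known for at most $16$ lines in the plane, see \cite{BK,AS}. In arbitrary rank, freeness is understood for graphic arrangements \cite{ER}, and there is recent work on regular matroids \cite{LW} and on signed graphs \cite{LWZ,WB}. In these classes, at most four hyperplanes pass through a subspace of codimension two.

In this note we consider the arrangements
\begin{equation}
\label{eqB}
x_1\cdots x_n\prod_{i<j}\ \prod_{\alpha\in A_{ij}}(x_j-\alpha x_i)=0,
\end{equation}
where the $A_{ij}$ are finite, possibly empty, subsets of $\K^*$. Here the number of hyperplanes through a subspace of codimension two is unbounded, and the lattices have in general realization spaces of positive dimension. For $n=3$ these are the triangular arrangements of Marchesi and Vall\`es \cite{MV}. The sets $A_{ij}$ form a {\it gain graph}, see Zaslavsky \cite{Za}. If they are subsets of the additive group of $\K$, one gets instead the arrangement
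\begin{equation}
\label{eqA}
z\prod_{i<j}\ \prod_{\alpha\in A_{ij}}(x_j-x_i-\alpha z)=0,
\end{equation}
which is the cone over a deformation of the braid arrangement. The extended Shi and Catalan arrangements are of this form, see \cite{At1,At2}.

Suyama, Torielli and Tsujie \cite{STT} compared the two arrangements given by a gain graph with integer gains. They proved that one is inductively (resp. divisionally) free if and only if the other one is, and that the same holds for freeness when $n=3$. The case $n\geq 4$ was left open. The two constructions behave quite differently. The Ziegler restriction of \eqref{eqA} to $z=0$ depends only on the numbers $|A_{ij}|$, so the criterion of Abe and Yoshinaga \cite{AY} shows that the freeness of \eqref{eqA} over $\C$ is combinatorial. On the other hand, the Ziegler restrictions of \eqref{eqB} still depend on the coefficients $\alpha$.

Our main result, Theorem \ref{thmMain}, says that {\it for a gain graph with gains in a torsion-free abelian group, all the associated arrangements \eqref{eqB} and \eqref{eqA}, over all fields, are free as soon as one of them is}. In particular, Conjecture \ref{conj1} holds in every rank for the lattice of \eqref{eqB} when the coefficients $\alpha$ generate a torsion-free group, see Corollary \ref{corTerao}. For instance, they may be arbitrary positive real numbers, or powers of a number which is not a root of unity. We do not settle the case of gain groups with torsion, see Remark \ref{rkOpen}.

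The note is organized as follows. In Section 2, we describe $D(\A)$ as a module of splines and state the main results. In Section 3, we prove Theorem \ref{thmDom}: if the gain graph has what we call a dominated pair of vertices, then its freeness is decided by smaller graphs. In Section 4, we show that a free gain graph without dominated pairs is complete, and that the numbers $|A_{ij}|$ satisfy the triangle inequalities up to $1$. This is the range in which a numerical theorem of DiPasquale \cite{DP} applies. In Section 5, we deduce that the sets $A_{ij}$ are then arithmetic progressions, and we find a hyperplane to which the Addition--Deletion Theorem can be applied. The proof is completed in Section 6.

\section{Some general properties of gain graphs and their arrangements}

A {\it gain graph} $\Gamma$ with gains in an abelian group $G$ consists of a set $V$ of $n\geq 1$ vertices and of finite subsets $A_{ij}=-A_{ji}$ of $G$, for $i\ne j$ in $V$. The elements of $A_{ij}$ are the {\it edges} from $i$ to $j$, and we set $m_{ij}=|A_{ij}|$. We say that $\Gamma$ is {\it complete} if all $m_{ij}\geq 1$. A cycle is {\it neutral} if the sum of its gains is zero; two parallel edges form a cycle which is not neutral. For $U\subset V$, we denote by $\Gamma[U]$ the induced gain graph.

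\begin{definition}
A {\it multiplicative} (resp. {\it additive}) {\it realization} of $\Gamma$ over $\K$ is given by a map $\varphi$ from the oriented edges to the group $\K^*$ (resp. $\K$), which sends opposite orientations to inverse elements, and such that a cycle is neutral if and only if the product of the values of $\varphi$ along it is $1$ (resp. their sum is $0$). For an edge $e$ from $i$ to $j$ we set
$$\ell_e=x_j-\varphi(e)x_i, \qquad \text{resp.}\quad \ell_e=x_j-x_i-\varphi(e)z.$$
The realization is the arrangement formed by the hyperplanes $\ell_e=0$ and by all the hyperplanes $x_i=0$ (resp. by the hyperplane $z=0$).
\end{definition}

Note that $\varphi$ is not assumed to come from a homomorphism defined on $G$. For $U\subset V$, let $S_U$ be the polynomial ring generated by the $x_i$ with $i\in U$ in the multiplicative case, and by $z$ and the $x_i-x_j$ with $i,j\in U$ in the additive case. From now on $S=S_V$. In both cases this is a polynomial ring in $n$ variables, and $\mm$ denotes its irrelevant ideal. Set $F_{ij}=\prod_{e\in A_{ij}}\ell_e$ and
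$$M_U=\{(f_i)\in S^U \ : \ F_{ij} \text{ divides } f_i-f_j \text{ for all } i\neq j \text{ in } U\}.$$
Let $\oM_U$ be the quotient of $M_U$ by the constant vectors. We identify it with the submodule $f_v=0$, for any $v\in U$, so that $M_U=S\oplus\oM_U$. We write $M=M_V$ and $\oM=\oM_V$. Such modules of generalized splines were used for graphic multiarrangements in \cite{DP0}.

For a multiplicative realization $\A$, the elements of $D(\A)$ are exactly the derivations $\sum x_if_i\partial_i$ with $f\in M$. For an additive one, $D(\A)$ is the direct sum of the multiples of the Euler derivation and of the derivations killing $z$, and the latter form a module isomorphic to $\oM$. Hence $\A$ is free if and only if $\oM$ is free. In this case we call the degrees $e_1\leq\cdots\leq e_{n-1}$ of a basis of $\oM$ the {\it reduced exponents}. The exponents of $\A$ are $(1,e_1+1,\ldots,e_{n-1}+1)$, resp. $(1,e_1,\ldots,e_{n-1})$. Counting the flats of codimension one and two and using the Factorization Theorem \cite[Theorem 4.137]{OT}, we get in both cases
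\begin{equation}
\label{eqChern}
\sum_a e_a=\sum_{i<j}m_{ij} \quad \text{ and } \quad \sum_{a<b}e_ae_b=N_2-N_3,
\end{equation}
where $N_2$ is the number of pairs of non-parallel edges and $N_3$ is the number of neutral cycles of length three.

We say that $\Gamma$ is {\it uniform} if either none of its realizations is free, or all of them, of both kinds and over all fields, are free with the same reduced exponents.

\begin{thm}
\label{thmMain}
Any gain graph with gains in a torsion-free abelian group is uniform.
\end{thm}

\begin{cor}
\label{corTerao}
Let $L$ be the intersection lattice of an arrangement \eqref{eqB} whose coefficients $\alpha$ generate a torsion-free subgroup of $\K^*$. If one arrangement with lattice $L$, over some field, is free, then any arrangement with lattice $L$, over any field, is free.
\end{cor}
\proof
Let $\Gamma$ be the gain graph formed by the coefficients, and consider an essential arrangement with lattice $L$. The $n$ hyperplanes corresponding to the $x_i$ are independent, so we can take them as coordinate hyperplanes. Any other hyperplane lies in the pencil spanned by two of them, so it has an equation $x_j=\varphi(e)x_i$. The hyperplanes of a cycle are dependent exactly when the product of the $\varphi(e)$ is $1$, and dependence is recorded by $L$. Hence the arrangement is a multiplicative realization of $\Gamma$, and Theorem \ref{thmMain} applies.
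\endproof

For a prime ideal $\pp\subset S$, let $\Gamma_\pp$ be the subgraph formed by all the vertices and by the edges $e$ with $\ell_e\in\pp$. The localizations $(M_U)_\pp$ depend only on the edges of $\Gamma_\pp$.

\begin{prop}
\label{propLoc}
Assume that $\Gamma$ has a free realization. Then the following hold.
\begin{enumerate}
\item The induced realization of each $\Gamma[U]$ is free.
\item If $\Gamma[U]$ is uniform for all $U\subsetneq V$, then in any realization of $\Gamma$ the module $M_\pp$ is free for any prime $\pp\ne\mm$.
\end{enumerate}
\end{prop}
\proof
For (1), localize at the prime generated by the linear forms of $S_U$.

Call a subgraph $B$ {\it flat} if all its cycles are neutral and if it contains any edge which forms a neutral cycle with edges of $B$. After a change of coordinates, its forms $\ell_e$ define the graphic arrangement of $B$. This arrangement is free if and only if $B$ is chordal, whatever the field is, see \cite{ER}. Since $B=\Gamma_\pp$ for the prime generated by these forms, the existence of a free realization shows that all the flat subgraphs are chordal.

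Take now any realization and $\pp\ne\mm$. In the multiplicative case, let $U=\{i : x_i\in\pp\}\ne V$. Then $\Gamma_\pp$ is the disjoint union of $\Gamma[U]$ and of a flat subgraph on $V\setminus U$. In the additive case, $\Gamma_\pp$ is flat if $z\notin\pp$. If $z\in\pp$, it is the disjoint union of the $\Gamma[U]$, where $U$ runs through the classes of the relation $x_i-x_j\in\pp$, and there are at least two such classes. In all cases $M_\pp$ is a direct sum of free modules.
\endproof

If $\A$ is a realization of $\Gamma$ and $H$ is the hyperplane of an edge $e$, then $\A'=\A\setminus\{H\}$ is a realization of the deletion $\Gamma\setminus e$. The restriction $\A''$ of $\A$ to $H$ is a realization of the contraction $\Gamma/e$. Here, for $e=g\in A_{ij}$, the graph $\Gamma/e$ is obtained by removing $j$ and replacing each $A_{ik}$ by $A_{ik}\cup(g+A_{jk})$. Indeed, each cycle of $\Gamma/e$ comes from a cycle of $\Gamma$ with the same gain. We use Terao's Addition--Deletion Theorem in the following form, see \cite[Theorems 4.46 and 4.51]{OT}.

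\begin{thm}
\label{thmAD}
If $\A$ and $\A'$ are free, then $\A''$ is free and its exponents form a submultiset of those of $\A'$. Conversely, if $\A'$ and $\A''$ are free and this inclusion holds, then $\A$ is free, and its exponents are obtained from those of $\A'$ by adding $1$ to the remaining one.
\end{thm}

\section{Dominated pairs and freeness}

In this section the gain group is arbitrary. We start with an algebraic remark.

\begin{lem}
\label{lemRig}
Let $\psi:E\to E'$ be a homomorphism of degree $0$ between graded free $S$-modules of finite rank. Assume that $E\simeq E'\oplus E''$ as graded modules, with $E''$ of rank $n-1$. If $\coker\psi$ has finite length, then $\psi$ is surjective.
\end{lem}
\proof
Assume that $\coker\psi\ne0$. Splitting off a unit entry of $\psi$ removes the same summand from $E$ and $E'$. Hence we may assume that $\psi(E)\subset\mm E'$, with $E'$ of rank $\mu\geq1$. Let $a$ be the least degree of a generator of $E'$. By our hypothesis, $E$ has a basis element of degree $a$, and its image lies in $(\mm E')_a=0$. So $\coker\psi$ has a presentation with $\mu$ generators and $\mu+n-2$ relations. By the classical bound for the height of an ideal of maximal minors \cite{EN}, its support has codimension at most $n-1$, a contradiction.
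\endproof

\begin{definition}
An ordered pair $(u,v)$ of distinct vertices is {\it dominated} if
$$A_{vu}+A_{uj}\subset A_{vj} \quad \text{for all } j\in V\setminus\{u,v\}.$$
\end{definition}

For instance, $(u,v)$ is dominated when $A_{uv}$ is empty.

\begin{thm}
\label{thmDom}
Let $\Gamma$ be a gain graph with $n\geq3$ vertices, such that $\Gamma[U]$ is uniform for all $U\subsetneq V$. If $\Gamma$ has a dominated pair $(u,v)$, then $\Gamma$ is uniform.
\end{thm}
\proof
We may assume that $\Gamma$ has a free realization. Set $W=V\setminus\{u,v\}$ and $m=m_{uv}$. In an arbitrary realization, consider the modules
$$E_0=M_W,\qquad E_1=\{f\in M_{V\setminus\{u\}} : f_v=0\},\qquad E_2=M_{V\setminus\{v\}}.$$
By Proposition \ref{propLoc} (1) and our hypothesis, they are free of ranks $n-2$, $n-2$ and $n-1$, and the degrees of their generators do not depend on the realization.

First we construct a graded $S$-linear map $\lambda:E_1\to E_0(-m)$ such that
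\begin{equation}
\label{eqLambda}
f_j\equiv F_{uv}\,\lambda(f)_j \mod F_{uj} \quad\text{ for all } j\in W.
\end{equation}
It is enough to define $\lambda(f)$ for $f$ in a homogeneous basis of $E_1$. The ideal $(F_{uv},F_{uj})$ is either $S$ or a reduced complete intersection, and it is the intersection of the primes $(\ell_e,\ell_{e'})$ with $e\in A_{vu}$, $e'\in A_{uj}$. As $(u,v)$ is dominated, this ideal contains $F_{vj}$, and hence $f_j$. Write $S=S_{V\setminus\{v\}}[\xi]$, with $\xi=x_v$, resp. $\xi=x_v-x_u$. Up to a scalar, $F_{uv}$ is monic of degree $m$ in $\xi$. Let $\lambda(f)_j$ be the quotient in the Euclidean division of $f_j$ by $F_{uv}$. The quotient and the remainder are linear over the ring $S_{V\setminus\{v\}}$, which contains $F_{jk}$ and $F_{uj}$ for $j,k\in W$. It follows that $F_{jk}$ divides $\lambda(f)_j-\lambda(f)_k$ and that $F_{uj}$ divides the remainder of $f_j$. This gives $\lambda$.

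Next we consider the map
$$\psi:E_1\oplus E_2(-m)\to E_0(-m),\qquad \psi(f,h)=\lambda(f)-h|_W.$$
Its kernel is isomorphic to $\oM$. Indeed, an element of $M$ with $f_v=0$ is given by $f\in E_1$ and by a value $f_u=F_{uv}h_u$ such that $F_{uj}$ divides $f_u-f_j$ for all $j\in W$. By \eqref{eqLambda}, and since $F_{uv}$ and $F_{uj}$ are coprime, this condition means that $F_{uj}$ divides $h_u-\lambda(f)_j$. In other words, $h=(\lambda(f),h_u)$ lies in $E_2$.

Let $Q=\coker\psi$. We claim that $Q_\pp=0$ for any prime $\pp$ of height at most $2$. If $u$ has at most one neighbour in $W$ in the graph $\Gamma_\pp$, then the restriction $(E_2)_\pp\to(E_0)_\pp$ is already surjective. Otherwise $\pp=(\ell_e,\ell_{e'})$, for two edges joining $u$ to distinct vertices of $W$. Then $v$ is isolated in $\Gamma_\pp$, so $F_{uv}$ is a unit in $S_\pp$. Given $g\in(E_0)_\pp$, the vector $f=F_{uv}\,g$, extended by $f_v=0$, lies in $(E_1)_\pp$. By \eqref{eqLambda}, the vector $h=\lambda(f)-g$, extended by $h_u=0$, lies in $(E_2)_\pp$. Since $\psi(f,h)=g$, the claim is proved.

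Let $\pp$ be a minimal prime in the support of $Q$. It has height at least $3$, so the module $Q_\pp$, being of finite length, has projective dimension at least $3$. Hence $\oM_\pp$ is not free. In the free realization this shows that $Q=0$, and therefore
$$E_1\oplus E_2(-m)\simeq E_0(-m)\oplus\bigoplus_{a=1}^{n-1}S(-e_a),$$
where the $e_a$ are its reduced exponents. This is a statement about the degrees of the generators, so it holds in every realization. Moreover, in every realization $Q$ has finite length, by Proposition \ref{propLoc} (2). Lemma \ref{lemRig} shows that $\psi$ is surjective. Hence $\oM$ is free, with generators of degrees $e_1,\ldots,e_{n-1}$.
\endproof

\section{Free triangles and sums of finite sets}

From now on the gain group is torsion-free. The subgroup generated by the gains embeds in $\R$, so we take $G=\R$. For a finite nonempty set $X\subset\R$ we put $\md X=(\min X+\max X)/2$. Recall that $|X+Y|\geq|X|+|Y|-1$, and that for $|X|,|Y|\geq2$ equality holds only if $X$ and $Y$ are arithmetic progressions with the same difference. The next result is the torsion-free form of Pollard's inequality \cite{Po} and of its equality case \cite{NOOS}. We include a proof.

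\begin{lem}
\label{lemPol}
Let $X,Y,Z\subset\R$ have cardinalities $p,q\leq b$, and assume that $d=p+q-b\geq1$. Then at least $\lfloor d^2/4\rfloor$ pairs $(x,y)\in X\times Y$ satisfy $x+y\notin Z$. If equality holds and $p,q\geq2$, then $X$, $Y$ and $Z$ are arithmetic progressions with the same difference $\delta>0$, and $|\md X+\md Y-\md Z|\leq\delta/2$.
\end{lem}
\proof
Call these pairs bad, and note that $d\leq\min(p,q)$. The $p+q-1$ pairs with $x=\min X$ or $y=\max Y$ have distinct sums, so at least $d-1$ of them are bad. The other pairs form the product of $X\setminus\{\min X\}$ and $Y\setminus\{\max Y\}$, for which $d$ drops by $2$. Since $d-1+\lfloor(d-2)^2/4\rfloor=\lfloor d^2/4\rfloor$, the bound follows by induction. We can equally use the pairs with $x=\max X$ or $y=\min Y$.

Assume that equality holds. If $d=1$, then $X+Y=Z$ has $p+q-1$ elements, and we are done. If $d=2$, the unique bad pair belongs to both families above, so it is $(\min X,\min Y)$ or $(\max X,\max Y)$. Then $|X+Y|=p+q-1$ and $Z$ is $X+Y$ without one of its ends, and we are done again. If $d\geq3$, then equality holds for both smaller products, and we apply the induction hypothesis to them. Removing either end from $X$ or from $Y$ leaves a progression with the same difference as $Z$. As $p,q\geq3$, the sets $X$ and $Y$ are such progressions. Removing opposite ends from $X$ and $Y$ does not change $\md X+\md Y$.
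\endproof

By a {\it triangle} we mean a complete gain graph on three vertices $i,j,k$. Label them such that $p=m_{ik}$ and $q=m_{kj}$ are at most $b=m_{ij}$. Set $d=p+q-b$ and $d_+=\max(d,0)$, and let $o$ be the number of pairs in $A_{ik}\times A_{kj}$ whose sum is not in $A_{ij}$. For a triangle one has
\begin{equation}
\label{eqTri}
N_2-N_3=b(p+q)+o \quad\text{ and }\quad o\geq\lfloor d_+^2/4\rfloor .
\end{equation}
We call the triangle {\it tight} if $o=\lfloor d_+^2/4\rfloor$.

\begin{prop}
\label{propTri}
A triangle with a free realization is tight, and
$$e_1=\min\left(p+q,\ \lfloor(p+q+b)/2\rfloor\right).$$
Moreover, for any ordering $r,s,t$ of its vertices, one has $A_{rs}+A_{st}\subset A_{rt}$ if and only if $m_{rt}\geq m_{rs}+m_{st}-1$.
\end{prop}
\proof
Let $g$ be the above minimum. The vector with $f_i=f_j=0$ and $f_k=F_{ik}F_{kj}$ lies in $M$, and $e_1+e_2=p+q+b$. Hence $e_1\leq g$ and
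$$e_1e_2\leq g(p+q+b-g)=b(p+q)+\lfloor d_+^2/4\rfloor,$$
with equality only for $e_1=g$. The opposite inequality follows from \eqref{eqChern} and \eqref{eqTri}. If $m_{rt}\geq m_{rs}+m_{st}-1$, then we can take $b=m_{rt}$, and $d\leq1$ gives $o=0$. The converse follows from $|X+Y|\geq|X|+|Y|-1$.
\endproof

We say that $\{i,k\}$ is a {\it conflict at $u$} if $A_{iu}+A_{uk}\not\subset A_{ik}$.

\begin{lem}
\label{lemFour}
Consider a free realization of a complete gain graph on four vertices $u,i,j,k$. If $\{i,k\}$ is a conflict at $u$, then $\oM_{\{i,j,k\}}$ is nonzero in degree $m_{ik}+m_{uj}$. If moreover $\{j,k\}$ is a conflict at $u$ and $m_{jk}+m_{ui}=m_{ik}+m_{uj}$, then this graded piece has dimension at least $2$.
\end{lem}
\proof
Let $D=m_{ui}+m_{uj}+m_{uk}$. Forgetting the value at $u$ gives an exact sequence
$$0\to S(-D)\to\oM\to\oM_{\{i,j,k\}}\to N\to0,$$
which is a free resolution of the cokernel $N$. One has $N_\pp=0$ whenever $u$ has at most one neighbour in $\Gamma_\pp$, so the support of $N$ has codimension at least $2$. Hence the dual complex is a free resolution of $\Ext^2(N,S)=(S/J)(D)$, for some ideal $J$. Dualizing again, we get
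$$N\simeq\Ext^2(S/J,S)(-D),$$
and $J$ is the annihilator of $N$. The same argument applies to the cokernel $N'$ of $\oM_{\{u,i,k\}}\to\oM_{\{i,k\}}=S(-m_{ik})$. If $J'$ is its annihilator, then
$$(S/J')(-m_{ik})\simeq N'\simeq\Ext^2(S/J',S)(-m_{ui}-m_{uk}).$$

Choose $e\in A_{iu}$ and $e'\in A_{uk}$ with sum not in $A_{ik}$, and let $\pp_0=(\ell_e,\ell_{e'})$. The only edges of $\Gamma_{\pp_0}$ are $e$ and $e'$. So the values $f_i=0$, $f_k=1$ are allowed at $\pp_0$, but they do not extend to $u$. Hence $J'\subset\pp_0$.

The module $N'$ is extended from $S_{\{u,i,k\}}$. Hence, for each of its associated primes $\pp$, the vertex $j$ is isolated in $\Gamma_\pp$, and $N_\pp\simeq N'_\pp$. It follows that $J\subset J'$. The support of $J'/J$ has codimension at least $2$, so the map $\Ext^2(S/J',S)\to\Ext^2(S/J,S)$ is injective. Therefore $N$ contains a copy of $(S/J')(-m_{ik}-m_{uj})$, which proves the first claim.

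In the second case we get two elements of $N$ of the same degree. Their annihilators are $J'$ and the analogous ideal $J''$ for the triangle $u,j,k$. The vertex $u$ is not joined to $j$ in $\Gamma_{\pp_0}$, so $J''\not\subset\pp_0$. Hence $J'\neq J''$, and the two elements are not proportional.
\endproof

Following \cite{DP}, a family $m=(m_{ij})$ of positive integers is called {\it balanced} if $m_{ij}\leq m_{ik}+m_{kj}+1$ for all distinct $i,j,k$. For multiplicities on the braid arrangement with four vertices, a statement similar to the next one is part of the classification in \cite{DFMS}.

\begin{prop}
\label{propUnb}
If $\Gamma$ has a free realization and no dominated pair, then $\Gamma$ is complete and $m$ is balanced.
\end{prop}
\proof
Completeness is clear. Assume that $m$ is not balanced, and fix $i,j$ for which the inequality fails. Choose $u\notin\{i,j\}$ with $m_{ui}+m_{uj}$ minimal. Set $p=m_{ui}$, $q=m_{uj}$ and $b=m_{ij}$, so that $b\geq p+q+2$. We show that $(u,i)$ is dominated.

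By Proposition \ref{propTri}, $\{i,j\}$ is not a conflict at $u$. Assume that $\{i,k\}$ is a conflict at $u$ for a fourth vertex $k$. Set $r=m_{ik}$, $s=m_{jk}$ and $a=m_{uk}$. Then
$$r\leq p+a-2\quad\text{ and }\quad r+s\geq p+q.$$
The smaller reduced exponent of the triangle $i,j,k$ is
$$g=\min\left(r+s,\ b+r,\ b+s,\ \lfloor(b+r+s)/2\rfloor\right),$$
and Lemma \ref{lemFour} gives $g\leq r+q$.

Assume first that $\{j,k\}$ is not a conflict at $u$, that is $s\geq q+a-1$. If $s=q$, then $a=1$ and $r<p$, which contradicts $r+s\geq p+q$. So $r+s>r+q$. Clearly $b+r>r+q$. Finally $b+s\geq p+a+2q+1\geq r+2q+3$, so the last two terms of the minimum also exceed $r+q$. This is a contradiction.

Hence $\{j,k\}$ is a conflict at $u$, and we also have $g\leq s+p$. So $g$ is neither $b+r$ nor $b+s$, and
$$2g\leq p+q+r+s\leq b+r+s-2.$$
It follows that $g=r+s\leq p+q$. Therefore $g=r+s=p+q=r+q=s+p$. The reduced exponents of the triangle $i,j,k$ are then $g$ and $b>g$, so $\oM_{\{i,j,k\}}$ has dimension $1$ in degree $g$. This contradicts the second claim of Lemma \ref{lemFour}.
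\endproof

\section{The gain graphs without dominated pairs}

We recall two known results on the complex braid arrangement with the multiplicity $m_{ij}$ on the hyperplane $x_i=x_j$. We say that $m$ is {\it free} if this multiarrangement is free. The {\it standard realization} of $\Gamma$ is the additive realization over $\C$ given by the inclusion $\R\subset\C$.

\begin{thm}
\label{thmAY}
The standard realization of $\Gamma$ is free if and only if $m$ is free and all the triangles of $\Gamma$ are tight.
\end{thm}

This is a special case of the criterion of Abe and Yoshinaga \cite{AY}, due to Yoshinaga \cite{Yo} in rank three. The criterion says that the cone over a complex affine arrangement is free if and only if its Ziegler restriction to the hyperplane at infinity is free, and the second elementary symmetric function of the exponents of this restriction equals the second Betti number of the affine complement. Here the restriction is given by $m$ and the Betti number is $N_2-N_3$. By \cite{ATW}, the symmetric function is the sum, over the flats of rank two, of the products of the local exponents. By \cite{Wa}, this product is $b(p+q)+\lfloor d_+^2/4\rfloor$ for a triangle. In view of \eqref{eqTri}, the two numbers agree exactly when all the triangles are tight.

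For any symmetric family of integers $m=(m_{ij})$ and any $U\subset V$, let $q_U$ be the number of triples in $U$ such that $m_{ij}+m_{jk}+m_{ki}$ is odd, and set
$$\Phi_U(m)=(|U|-1)\,q_U-\sum(m_{ij}-m_{jk}+m_{kl}-m_{li})^2,$$
where the sum is over the unoriented cycles $ijkl$ of length four in the complete graph on $U$. The second result is \cite[Theorem 1.1]{DP}, which builds on the work of Abe, Nuida and Numata \cite{ANN}.

\begin{thm}[DiPasquale]
\label{thmDP}
For a balanced family $m$, the following are equivalent.
\begin{enumerate}
\item The family $m$ is free.
\item One has $\Phi_U(m)\geq0$ for all $U\subset V$ with $|U|\geq4$.
\item There are integers $n_i\geq0$ and $\epsilon_{ij}\in\{-1,0,1\}$ with $m_{ij}=n_i+n_j+\epsilon_{ij}$, and a linear order on $V$ such that $|\epsilon_{ij}-\epsilon_{ik}-\epsilon_{jk}|\leq1$ whenever $i\neq j$ both precede $k$.
\end{enumerate}
\end{thm}

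The inequalities in (3) say that the signed graph $\epsilon$ is signed-eliminable. Indeed, for $\sigma=\pm1$, they fail exactly when $\epsilon_{ik}=\epsilon_{jk}=\sigma\neq\epsilon_{ij}$, or when $\{\epsilon_{ik},\epsilon_{jk}\}=\{\sigma,0\}$ and $\epsilon_{ij}=-\sigma$, and these are the two configurations excluded in \cite{ANN}.

We also need the following identity, see \cite{DP}. With all the indices in $U$, set
$$\sigma_1=\sum m_{ij},\qquad \sigma_2=\sum\left\lfloor\frac{(m_{ij}+m_{jk}+m_{ki})^2}{4}\right\rfloor+\sum m_{ij}m_{kl},$$
where the sums are over the pairs, the triples, and the unordered pairs of disjoint pairs, respectively. Then, for $|U|\geq 2$,
\begin{equation}
\label{eqPhi}
\tfrac12\Phi_U(m)=(|U|-1)(\sigma_1^2-2\sigma_2)-\sigma_1^2.
\end{equation}
To check it, expand both sides, and use that an edge, two adjacent edges and two disjoint edges of the complete graph lie in $(|U|-2)(|U|-3)$, in $|U|-3$ and in $2$ cycles of length four, respectively.

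Let $c=(c_{ij})_{i\neq j}$ be a family of integers indexed by $V$, not necessarily symmetric. If all $c_{ij}+c_{ji}\geq2$, it defines the complete gain graph $\Gamma(c)$ with
$$A_{ij}=\{s\in\Z \ : \ -c_{ji}<s<c_{ij}\},\qquad m_{ij}=c_{ij}+c_{ji}-1.$$
The following notion is a variant of the ordering conditions of Athanasiadis \cite{At2}, see also \cite{Ab}.

\begin{definition}
A vertex $w\in U$ is a {\it pivot of $c$ on $U$} if there is an integer $L$ such that $c_{iw}+c_{wj}-c_{ij}\in\{L,L+1\}$ for all $i\ne j$ in $U\setminus\{w\}$. We say that $c$ is {\it eliminable} if it has a pivot on every nonempty subset of $V$.
\end{definition}

These notions do not change when $c_{ij}$ is replaced by $c_{ij}+a_i+b_j$. If $w$ is a pivot on $V$ and $c$ is eliminable on $V\setminus\{w\}$, then $c$ is eliminable. For an eliminable family and distinct indices one has
\begin{gather}
\label{eqThree}
|c_{ik}+c_{kj}+c_{ji}-c_{ki}-c_{jk}-c_{ij}|\leq1,\\
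\label{eqFour}
|c_{ik}+c_{lj}-c_{ij}-c_{lk}|\leq1.
\end{gather}
Indeed, whichever of the vertices involved is a pivot, each expression is the difference of two of the numbers occurring in the definition. For $\Gamma(c)$, the inequality \eqref{eqThree} says that $|\md A_{ik}+\md A_{kj}-\md A_{ij}|\leq1/2$.

\begin{lem}
\label{lemLower}
Let $c$ be eliminable and $n\geq2$. Then one can lower some entry $c_{ij}$ by $1$ such that the new family is eliminable. More precisely, assume that $c_{ij}=a_i+b_j+\eta_{ij}$, where $\eta_{ij}\in\{0,1\}$ and $\eta_{vj}=\eta_{iv}=0$ for a fixed vertex $v$. Then the entry can be chosen such that $v\in\{i,j\}$ or $\eta_{ij}=1$.
\end{lem}
\proof
Any eliminable family has this form, with $v$ a pivot on $V$. So we may assume that $c=\eta$. Let $U=V\setminus\{v\}$. If some $i\in U$ has $\eta_{ij}=0$ for all $j$, we lower $\eta_{iv}$. Then $v$ is still a pivot, and the family on $U$ is unchanged. Similarly, if some $j\in U$ has $\eta_{ij}=0$ for all $i$, we lower $\eta_{vj}$. This covers the case $n=2$.

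Assume now that each row and each column of $\eta$ on $U$ contains a $1$. By induction, lowering some entry $\eta_{ij}$ gives an eliminable family $\eta'$ on $U$. If $\eta_{ij}=1$, then $v$ is still a pivot and we are done. So let $\eta'_{ij}=-1$. If $\eta_{ik}=\eta_{lj}=1$, then $k=l$, by \eqref{eqFour} applied to $\eta'$. Hence there is a vertex $k$ such that $\eta_{ik}$ is the only $1$ in the row of $i$ and $\eta_{kj}$ is the only $1$ in the column of $j$. Now \eqref{eqThree} for $\eta'$ gives $\eta_{ki}=\eta_{jk}=1$. For $l\in U\setminus\{i,j,k\}$, the inequality \eqref{eqFour} for $\eta'$ gives $\eta_{lk}=1$ and, after exchanging $k$ and $l$, also $\eta_{kl}=1$. So the row and the column of $k$ on $U$ consist of $1$'s.

In this case we lower $\eta_{ik}$ instead of $\eta_{ij}$. For the new family, the numbers $\eta_{lk}+\eta_{kl'}-\eta_{ll'}$ with $l,l'\in U$ lie in $\{1,2\}$, also for $l=i$, since the row of $i$ is now zero. So $k$ is a pivot on $U$. The family on $U\setminus\{k\}$ is unchanged, and $v$ is still a pivot on $V$.
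\endproof

\begin{prop}
\label{propSuf}
Let $c$ be eliminable, and assume that $c_{ij}+c_{ji}-1=\nu_i+\nu_j+y_{ij}$, with integers $\nu_i\geq1$ and $|y_{ij}|\leq1$. Then the standard realization of $\Gamma(c)$ is free.
\end{prop}
\proof
The hypothesis implies that $m$ is balanced. We prove that $\Phi_U(m)\geq0$ by induction on $|U|$, starting with $\Phi_U=0$ for $|U|=2$. Let $|U|\geq3$ and let $w$ be a pivot on $U$, with associated integer $L$. Set $n_w=L$ and $n_i=m_{iw}-L$ for $i\neq w$. Then $\epsilon_{ij}=m_{ij}-n_i-n_j$ vanishes if $w\in\{i,j\}$, and otherwise
$$\epsilon_{ij}=2L+1-(c_{iw}+c_{wj}-c_{ij})-(c_{jw}+c_{wi}-c_{ji})\in\{-1,0,1\}.$$
By the definition of $\Phi$, we may replace $m$ by $\epsilon$, both on $U$ and on $U\setminus\{w\}$. The numbers $\sigma_1,\sigma_2$ attached to $\epsilon$ are the same for these two sets. By induction and \eqref{eqPhi}, we have $(|U|-2)(\sigma_1^2-2\sigma_2)\geq\sigma_1^2$. Hence $\sigma_1^2-2\sigma_2\geq0$ and $\Phi_U\geq0$. By Theorem \ref{thmDP}, $m$ is free.

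Consider a triangle, labeled as in \eqref{eqTri}, so that $d\geq-1$. The interval $A_{ik}+A_{kj}$ extends beyond the two ends of $A_{ij}$ by
$$s=c_{ik}+c_{kj}-c_{ij}-1\quad\text{ and }\quad s'=c_{jk}+c_{ki}-c_{ji}-1.$$
One has $s+s'=d-1$, and $|s-s'|\leq1$ by \eqref{eqThree}. In particular $-1\leq s,s'\leq\min(p,q)$, and so
$$o=\frac{s(s+1)}{2}+\frac{s'(s'+1)}{2}=\lfloor d_+^2/4\rfloor.$$
Hence all the triangles are tight, and we conclude by Theorem \ref{thmAY}.
\endproof

Multiplying all the gains by a positive number, or replacing $A_{ij}$ by $A_{ij}+t_j-t_i$ with $t_i\in\R$, does not change the neutral cycles, and hence does not change the realizations. We call the resulting gain graphs {\it equivalent}.

\begin{thm}
\label{thmCore}
Assume that $n\geq3$ and that $\Gamma$ has a free realization and no dominated pair. Then there is an edge $e$ such that the standard realizations of $\Gamma$ and of $\Gamma\setminus e$ are both free.
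\end{thm}
\proof
By Proposition \ref{propUnb}, $\Gamma$ is complete and $m$ is balanced. All the graphs $\Gamma[U]$ have free realizations. In particular all the triangles are tight, and each of them has $N_2-N_3=\lfloor(p+q+b)^2/4\rfloor$. By \eqref{eqChern}, the numbers $\sigma_1$ and $\sigma_2$ for $U$ are the first two elementary symmetric functions of the reduced exponents $e_a$ of $\Gamma[U]$. So \eqref{eqPhi} gives
$$\Phi_U(m)=2\sum_{a<b}(e_a-e_b)^2\geq0.$$
Let $n_i$, $\epsilon_{ij}$ and the order be as in Theorem \ref{thmDP} (3), and let $v$ be the last vertex. Set $\nu_v=n_v$ and $\nu_i=n_i+\epsilon_{iv}$ for $i\neq v$. Then
$$m_{ij}=\nu_i+\nu_j+y_{ij},\quad\text{ with } |y_{ij}|\leq1 \text{ and } y_{iv}=0.$$

{\it All the $\nu_i$ are positive.} If $\nu_v\leq0$, then $m_{ij}\geq m_{iv}+m_{vj}-1$ for all $i,j\neq v$, and any pair $(v,i)$ is dominated by Proposition \ref{propTri}. If $\nu_i\leq0$ for some $i\neq v$, then $m_{vj}\geq m_{vi}+m_{ij}-1$ for all $j\neq i,v$, and $(i,v)$ is dominated.

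{\it The sets $A_{ij}$ are progressions.} In a triangle $v,i,j$ we now have $m_{vi},m_{vj}\geq2$, and each of the three cardinalities is less than the sum of the other two. If $m_{ij}\geq2$, Lemma \ref{lemPol} shows that the three sets are progressions with a common difference $\delta$, and that
\begin{equation}
\label{eqMid}
|\md A_{vi}+\md A_{ij}-\md A_{vj}|\leq\delta/2.
\end{equation}
If $m_{ij}=1$, then $m_{vi}=m_{vj}$ and $A_{vi}+A_{ij}=A_{vj}$ by Proposition \ref{propTri}. For a given $i$, this cannot happen for all $j$, since $(i,v)$ is not dominated. Hence all the sets are progressions with one and the same difference $\delta$, and \eqref{eqMid} always holds.

Up to equivalence, we may assume that $\delta=1$ and $A_{vi}=\{s\in\Z:-\nu_i<s<\nu_v+1\}$ for all $i\ne v$. A tight triangle contains a neutral cycle, so each $A_{ij}$ is an interval of integers. Thus $\Gamma=\Gamma(c)$, with
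$$c_{vi}=\nu_v+1,\qquad c_{iv}=\nu_i,\qquad c_{ij}=\nu_i+\eta_{ij}\quad\text{ for } i,j\neq v.$$
Here $\eta_{ij}+\eta_{ji}=y_{ij}+1\in\{0,1,2\}$, and $|\eta_{ij}-\eta_{ji}|\leq1$ by \eqref{eqMid}. So $\eta_{ij}\in\{0,1\}$.

{\it The family $c$ is eliminable.} We first check \eqref{eqThree}. For the triangles through $v$ this is \eqref{eqMid}. Label any other triangle as in \eqref{eqTri}, so that $d=2\nu_k+y_{ik}+y_{kj}-y_{ij}\geq-1$. If $d=-1$, then $y_{ij}=1$ and $y_{ik}=y_{kj}=-1$. So $\eta$ is symmetric on this triangle, and the expression in \eqref{eqThree} vanishes. If $d\in\{0,1\}$, then the interval $A_{ij}$ contains the interval $A_{ik}+A_{kj}$ and has at most one more element. If $d\geq2$, then $p,q\geq2$ and Lemma \ref{lemPol} applies. Hence \eqref{eqThree} holds in all cases.

Let now $w$ be the last vertex of a subset $U$, and set $s_{ij}=c_{iw}+c_{wj}-c_{ij}$ for $i\neq j$ in $U\setminus\{w\}$. Then $|s_{ij}-s_{ji}|\leq1$ by \eqref{eqThree}, and
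$$s_{ij}+s_{ji}=2n_w+1-(\epsilon_{ij}-\epsilon_{iw}-\epsilon_{jw})\in\{2n_w,\,2n_w+1,\,2n_w+2\}.$$
So $s_{ij}\in\{n_w,n_w+1\}$, and $w$ is a pivot on $U$.

Finally, Lemma \ref{lemLower} gives an eliminable family $c'$, obtained by lowering an entry $c_{ij}$ with $v\in\{i,j\}$ or $\eta_{ij}=1$. In both cases $y_{ij}\geq0$, so $|y_{ij}-1|\leq1$. Hence Proposition \ref{propSuf} applies to both $c$ and $c'$. Since $\Gamma(c')$ is $\Gamma(c)$ without one edge, the proof is complete.
\endproof

\section{The proof of the main theorem and some consequences}

\proof[Proof of Theorem \ref{thmMain}]
We use induction on the total number of vertices and edges. For $n\leq2$, the module $\oM$ is $0$ or $S(-m_{12})$, and there is nothing to prove. Let $n\geq3$, and assume that $\Gamma$ has a free realization. If $\Gamma$ has a dominated pair, it is uniform by Theorem \ref{thmDom}.

Otherwise, let $e$ be the edge given by Theorem \ref{thmCore}. By the first part of Theorem \ref{thmAD}, the standard realization of $\Gamma/e$ is free, and its reduced exponents form a submultiset of those of $\Gamma\setminus e$. The graphs $\Gamma\setminus e$ and $\Gamma/e$ are uniform by induction. So, for any realization $\A$ of $\Gamma$, the arrangements $\A'$ and $\A''$ attached to $e$ are free with these same reduced exponents. By the second part of Theorem \ref{thmAD}, $\A$ is free, and its reduced exponents do not depend on the realization.
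\endproof

Combining Theorems \ref{thmMain} and \ref{thmAY}, we see that only a small part of the lattice matters.

\begin{cor}
\label{corCrit}
Let $\Gamma$ be a gain graph with gains in a torsion-free abelian group, and let $\A$ be a multiplicative or additive realization of $\Gamma$ over any field. Then $\A$ is free if and only if the complex braid arrangement with multiplicities $m_{ij}=|A_{ij}|$ is free and all the triangles of $\Gamma$ are tight.
\end{cor}

\begin{rk}
Take finite sets $A_{ij}\subset\Z$ and $q\in\C^*$ such that $q^s\neq1$ for any nonzero gain $s$ of a cycle. Theorem \ref{thmMain} says that the arrangement formed by the hyperplanes $x_i=0$ and $x_j=q^sx_i$, for $s\in A_{ij}$, is free if and only if the cone over the hyperplanes $x_j-x_i=s$ is free. This is the equivalence studied in \cite{STT}, now in every rank. Note that $q$ may be a root of unity. For instance, the extended Shi arrangement, given by $A_{ij}=\{-k+1,\ldots,k\}$ for $i<j$, has all its reduced exponents equal to $nk$, see \cite{At1}. Its multiplicative version is therefore free with exponents $(1,nk+1,\ldots,nk+1)$ whenever $q^s\ne1$ for $1\leq s<nk$.
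\end{rk}

\begin{rk}
\label{rkOpen}
Our results do not cover the lattices which require torsion in the gain group, such as those of general subarrangements of the full monomial arrangements. Nor do they cover the arrangements \eqref{eqB} with some coordinate hyperplanes removed. The estimates on sums of sets in Section 4 fail for cosets of finite subgroups. However, Theorem \ref{thmDom} holds for any gain group. So a non-uniform gain graph with the least possible number of vertices, if one exists, is complete and has no dominated pair.
\end{rk}

\end{document}
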